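\documentclass[prl,twocolumn,english]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sp}{\hat{\bm S}}
\begin{document}

\title{Determining the mutual information of the two-dimensional Hubbard model bond by bond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the von Neumann mutual information in thermal states of the repulsive Hubbard model. In the limit of weak correlations we prove that, for any division of the lattice, the mutual information equals the number of cut bonds times an explicit coefficient. At half filling this holds for all interaction strengths and all temperatures far above $\min(t,t^2/U)$, which includes the Mott insulator at temperatures far below the tunnelling energy. Strong interactions produce a temperature-independent plateau of $4(t/U)^2\log(U/t)$ per bond. In the same limit, the mutual information between one site and the rest of the lattice is twice the difference of local and thermodynamic entropies measured with ultracold atoms. At arbitrary temperature and interaction strength, we determine both quantities up to a factor which depends only on the filling.
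\end{abstract}
\maketitle

A lattice gas in equilibrium can be correlated in many ways at once: particles spread coherently over several sites, bind into virtual pairs and align their spins. The mutual information adds up all of these correlations without reference to a particular observable. This generality also makes it hard to obtain. It requires the entropy of a macroscopic subsystem, which is not itself in a thermal state of its own Hamiltonian, to an accuracy better than the contribution of a single site. Whether thermodynamic quantities can supply this information is therefore a question about the boundary of the subsystem.

We address this question for spin-1/2 fermions on a square lattice with the Hubbard Hamiltonian
\begin{equation}
H=-t\sum_b h_b+U\sum_i n_{i\uparrow}n_{i\downarrow}.
\end{equation}
The operator $h_b=\sum_\sigma(c^\dag_{i\sigma}c_{j\sigma}+c^\dag_{j\sigma}c_{i\sigma})$ describes tunnelling along the bond $b=\av{i,j}$, and we take $t>0$ and $U\geq0$. We set $k_B=1$ and $\beta=1/T$, and use the abbreviations
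\begin{equation}
\tau=\beta t,\quad u=\beta U,\quad w=\frac{t^2}{U^2},\quad y=\frac{\beta t^2}{U},
\end{equation}
so that $y=wu=\tau\sqrt w$. An empty or doubly occupied site will be called a defect.

Two sites at half filling give a first impression of what to expect. For $t^2/U\ll T\ll U$, the three triplets and the lowest singlet are about equally populated. The singlet contains a virtual pair of defects with weight $4w$, so such a pair is present with probability $w$. If $p$ is the probability of a defect on one site, a pair would occur by chance with a probability of order $p^2$. This suggests a mutual information of about $w\log(1/p^2)$. As long as most defects are thermal, $p\simeq e^{-u/2}$, it grows as $1/T$. Once the virtual defects dominate, $p\simeq w$, it saturates at $2w\log(1/w)$. On a lattice, however, defects move with amplitude $t$, which may greatly exceed $T$, and it is not evident that different bonds contribute independently.

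In this work, we prove that they do, for regions of any size and shape. Cocchi \emph{et al.} \cite{Cocchi} measured the on-site entropy $s_0$ and the thermodynamic entropy per site $s$, and identified $s_0-s$ with the mutual information $I$ between one site and all others. Walsh \emph{et al.} \cite{Walsh} showed that $s_0-s$ is a different quantity, the total mutual information per site, and computed it in cluster dynamical mean-field theory. R\'enyi versions of the mutual information have been studied numerically in the Hubbard model \cite{Bonnes,Bera} and by series expansion in spin models \cite{Singh}. Analytic results exist for thermal free fermions \cite{Bernigau} and, perturbatively, for the ground state of the bosonic Mott insulator \cite{Alba}. For interacting thermal states, area laws give upper bounds per cut bond of order $\beta$ \cite{Wolf}, with an improvement at low temperature \cite{Kuwahara}. Bounds of order $\beta^2$ have recently been proved at temperatures above all local couplings \cite{Yousefi} and for a special class of spin Hamiltonians \cite{Hastings}. Our result supplies matching upper and lower bounds with the exact coefficient, in a range where $\beta U$ and $\beta t$ may both be arbitrarily large.

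We consider a periodic square lattice of $L$ sites with an even side length of at least four. The coordination number is $z=4$, and the proofs apply equally to hypercubic lattices of other dimensions. The state is $\rho=e^{-\beta K}/Z$ with $K=H-\mu N$, where $\mu$ is fixed by the filling $0<n<2$. We divide the lattice into arbitrary disjoint regions $A$ with entropies $S_A$ and define
\begin{equation}
\cI=\sum_A S_A-Ls .
\end{equation}
The set of bonds joining different regions is $\partial$. For two regions, $\cI$ is their mutual information. In particular, one site and its complement give $\cI=I$ and $|\partial|=z$. The division into single sites gives $\cI=L(s_0-s)$ and $|\partial|=zL/2$.

Let $p_0,p_1,p_1,p_2$ be the probabilities of the states $0,\uparrow,\downarrow,\uparrow\downarrow$ of an isolated site at filling $n$. They are fixed by normalization, $2p_1+2p_2=n$ and $p_0p_2=e^{-u}p_1^2$. With the logarithmic mean $M(a,b)=\int_0^1a^xb^{1-x}dx$ we put
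\begin{equation}
\varphi=2p_1(p_0+p_2)+4M(p_1^2,p_0p_2).
\label{phi}
\end{equation}
This is the familiar second-order coefficient of the high-temperature series \cite{Oitmaa}. It is continuous in $n$ and in $e^{-u}\in[0,1]$, and at half filling it equals $\frac14\cosh^{-2}(u/4)+u^{-1}\tanh(u/4)$. We define $\Phi=\tau^2\varphi$ for $n\neq1$, and for $n=1$
\begin{equation}
\Phi=\min\Big\{\tau^2\varphi,\;4w\log\Big(e+\frac Ut\Big)+\frac32y^2\Big\}.
\label{Phi}
\end{equation}
The limit $\Phi\to0$ means $t/T\to0$ for $n\neq1$, and $t^2/[T(T+U)]\to0$ for $n=1$.

Our first result is an asymptotically exact area law. \emph{For every filling $n$ and every $\epsilon>0$ there is a $\Phi_0>0$ such that}
\begin{equation}
(1-\epsilon)\,|\partial|\,\Phi\;\leq\;\cI\;\leq\;(1+\epsilon)\,|\partial|\,\Phi
\label{main}
\end{equation}
\emph{for all $t,U,T$ with $\Phi\leq\Phi_0$, all $L$ and all divisions of the lattice.} Our second result has no restriction on temperature. \emph{For every filling there is a constant $\kappa_n$ such that}
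\begin{equation}
\frac{\min(1,\Phi)}{\kappa_n}\leq s_0-s\leq I\leq\kappa_n\min(1,\Phi)
\label{all}
\end{equation}
\emph{for all $t>0$, $U\geq0$, $T>0$ and $L$.}

For weak correlations, Eq.~(\ref{main}) gives
\begin{equation}
I\simeq4\Phi\simeq2(s_0-s),
\end{equation}
so the measured entropy difference is half of the mutual information. It also makes quantitative the two trends reported in Ref.~\cite{Cocchi}. Since $M$ lies between the minimum and the arithmetic mean of its arguments, we have for $n\leq1$
\begin{equation}
n(1-n)\leq\varphi\leq n(1-n/2),
\label{range}
\end{equation}
and $n>1$ follows by particle-hole symmetry. At low filling and $T\gg t$, even infinite repulsion therefore lowers $I$ only by a fraction of about $n/2$. At half filling and any fixed temperature, in contrast,
\begin{equation}
I\simeq16\,\frac{t^2}{U^2}\log\frac Ut\qquad(U\to\infty).
\end{equation}
Table~\ref{tab} lists the temperature ranges of the half-filled system. The second-order expression $\tau^2\varphi$ already fails below $T_*=U/[4\log(U/t)]$, where $\beta t$ is still small.

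\begin{table}
\caption{Mutual information per cut bond at half filling for $U\gg t$, with $T_*=U/[4\log(U/t)]$ and $T_s=t/\sqrt{\log(U/t)}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Temperature & $\cI/|\partial|$ to leading order\\
\hline
$T\gg U$ & $t^2/(2T^2)$\\
$T_*\leq T\ll U$ & $t^2/(UT)$\\
$T_s\ll T\leq T_*$ & $4(t/U)^2\log(U/t)$\\
$t^2/U\ll T\ll T_s$ & $3t^4/(2U^2T^2)$
\end{tabular}
\end{ruledtabular}
\end{table}

It suffices to prove $\cI=|\partial|[\Phi+o(\Phi)]$ along any sequence of parameters, lattices and divisions with fixed $n$ and $\Phi\to0$. After passing to a subsequence, Eqs.~(\ref{Phi}) and (\ref{range}) leave three regimes.

(I) Either $n\neq1$, or $u$ is bounded. Then $\tau\to0$, $\varphi$ is bounded away from zero, and eventually $\Phi=\tau^2\varphi$.

(II) We have $n=1$, $u\to\infty$, $y\to0$ and $\lim u/\log(1/w)\leq2$. Then $\tau=u\sqrt w\to0$ and $\Phi\simeq y$.

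(III) As in (II), but the limit exceeds 2 or is infinite. Then $\Phi\simeq2w\log(1/w)+\frac32y^2$.

We write $D(\nu\|\sigma)=\Tr\,\nu(\log\nu-\log\sigma)$. All states below commute with the fermion parity, so the usual entropy inequalities apply to regions of the lattice \cite{Araki}. We shall also need models with the same $U,\mu,T$ and bond-dependent amplitudes $0\leq t_b\leq t$. For these we write $K=K_0+V$ with $V=-\sum_bt_bh_b$. All error terms are uniform in the $t_b$, in $L$ and in the sites and regions involved.

We begin by computing local expectation values for such amplitudes, first in regime (I). The Duhamel product is $(X,Y)_\nu=\int_0^1\Tr[\nu^xX^\dag\nu^{1-x}Y]dx$. In the eigenbasis of $\nu$,
\begin{equation}
(X,X)_\nu=\sum_{a,a'}|X_{aa'}|^2M(\nu_a,\nu_{a'}).
\label{duh}
\end{equation}
For bounded $X$ and $Y$ it is uniformly continuous in $\nu$, independently of the dimension. This follows from H\"older's inequality and $\|\nu^x-\sigma^x\|_{1/x}\leq\|\nu-\sigma\|_1^x$ \cite{Ando}.

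Let $\sigma$ be the thermal state after removing the tunnelling terms $V'$ which touch a bounded set of sites. Then $D(\rho\|\sigma)+D(\sigma\|\rho)=\beta\Tr[(\sigma-\rho)V']=O(\tau)$, and Pinsker's inequality gives $\|\rho-\sigma\|_1\to0$. Applied to the uniform lattice, this shows that the filling of an isolated site tends to $n$. For bonds between the isolated sites, Eq.~(\ref{duh}) and conservation of the parity of each site yield $(h_b,h_{b'})_\sigma=2\varphi\,\delta_{bb'}+o(1)$ and $\Tr\,\sigma h_b=0$.

Now multiply all amplitudes at one end $i$ of $b$ by $\xi\in[0,1]$. At $\xi=0$ we have $\av{h_b}=0$, and
\begin{equation*}
\frac{d\av{h_b}}{d\xi}=\beta\sum_{b'\ni i}t_{b'}\big[(h_b,h_{b'})_{\rho(\xi)}-\av{h_b}\av{h_{b'}}\big].
\end{equation*}
Replacing $\rho(\xi)$ by $\sigma$ and integrating, we find for a bond with $t_b=\lambda t$
\begin{equation}
\tau\av{h_b}=2\lambda\Phi+o(\Phi).
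\label{hopI}
\end{equation}

In regimes (II) and (III) we have $\mu=U/2$. Up to a constant, which we drop, $K_0=(U/2)\sum_iQ_i$, where $Q_i=1-P_i$ projects on a defect at site $i$. We split $h_b=C_b+C_b^\dag+R_b$. The operator $C_b=Q_iQ_jh_bP_iP_j$ creates a pair of defects, and $R_b$ moves a defect. With the spin operators $\Sp_i$, which vanish on defects,
\begin{equation}
C_b^\dag C_b=P_iP_j-4\Sp_i\cdot\Sp_j .
\label{CC}
\end{equation}
We put $q=w+e^{-u/2}$. In both regimes $w$, $y\sqrt q$ and $y^3$ are $o(\Phi)$. For (III) this follows from $q\leq2w$ and $y\sqrt w=O(\Phi/\sqrt{\log(1/w)})$.

Since $\tau$ need not be small, we work with the fluctuation-dissipation relation. Define $\ip YX=\av{Y^\dag X+XY^\dag}$, with norm $\|X\|_\rho$. The map $\cL X=[K,X]$ is self-adjoint for this product, and in the eigenbasis of $K$ one reads off
\begin{align}
\av{XX^\dag}&=\big\|(1+e^{\beta\cL})^{-1/2}X\big\|_\rho^2,\label{fd1}\\
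\av{[Y^\dag,X]}&=\ip{Y}{\tanh(\beta\cL/2)X}.\label{fd2}
\end{align}
For $E>0$ and all real $x$, convexity of the exponential gives $(1+e^{\beta x})^{-1/2}\leq e^{-\beta E/2}+|x-E|/E$. If $[K_0,X]=EX$, Eq.~(\ref{fd1}) therefore implies
\begin{equation}
\av{XX^\dag}^{1/2}\leq e^{-\beta E/2}\|X\|_\rho+\|[V,X]\|_\rho/E .
\end{equation}
The operator $a_i=Q_i(c_{i\uparrow}+c_{i\uparrow}^\dag)$ has $E=U/2$ and $a_ia_i^\dag=Q_i$. Let $j$ and $l$ be different neighbours of $i$. Choosing in turn $X=a_i$, $a_ia_j$ and $a_iQ_jQ_l$, we obtain
\begin{gather}
\av{Q_i}=O(q),\qquad\av{Q_iQ_j}=O(w+q^2),\nonumber\\
\av{Q_iQ_jQ_l}=O(q^2).\label{rare}
\end{gather}
For the last choice, note that no bond contains both $j$ and $l$. Each term of $[V,X]$ thus keeps a factor $Q_j$ or $Q_l$ on both sides, so that $\|X\|_\rho$ and $\|[V,X]\|_\rho/t$ are $O(\sqrt q)$.

Let $\cP$ project on the absence of defects in a fixed finite neighbourhood containing the operators under consideration. By Eq.~(\ref{rare}), a bounded local operator obeys $\av X=\av{\cP X\cP}+O(\sqrt q)$. If $X\cP=\cP X=0$, then $\av X=O(q)$ and $\|X\|_\rho=O(\sqrt q)$.

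To find the spin correlations we use the first-order generator of the $t/U$ expansion \cite{MacDonald}, $G=\sum_b(t_b/U)(C_b-C_b^\dag)$. It satisfies $V+[K_0,G]=V_R$ with $V_R=-\sum_bt_bR_b$. For a product $X$ of one or two spin operators put $\tilde X=X+[G,X]$, which differs from $X$ by $O(\sqrt w)$ in norm. The Jacobi identity gives
\begin{equation}
\cL\tilde X=[V_R,X]+[V,[G,X]].
\label{dress}
\end{equation}
The first term is annihilated by $\cP$ on both sides, and the second has norm $O(t^2/U)$. Since $\tau\sqrt q\leq y+\sqrt w\,ue^{-u/4}$, we get $\beta\|\cL\tilde X\|_\rho=O(y+\sqrt w)$. Take $X=\hat S_i^x$ and $Y=\hat S_i^y\hat S_j^z$ with any $j\neq i$. Then $\ii[Y,X]=\hat S_i^z\hat S_j^z$, and Eq.~(\ref{fd2}) yields
\begin{equation}
\av{\hat S_i^z\hat S_j^z}=\ii\ip{\tilde Y}{\tanh(\beta\cL/2)\tilde X}+O(\sqrt w).
\label{szsz}
\end{equation}
Together with spin-rotation symmetry, this shows that all correlations between two different spins are $O(y+\sqrt w)$.

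For a bond $b=\av{i,j}$ we evaluate Eq.~(\ref{szsz}) further. Because $|\tanh x-x|\leq x^2$, linearizing the hyperbolic tangent costs at most $\beta^2\|\cL\tilde Y\|_\rho\|\cL\tilde X\|_\rho=O(y^2+w)$. The first term of Eq.~(\ref{dress}) contributes $O(\tau q)$ when paired with $Y$ and $O(\tau\sqrt{wq})$ when paired with $[G,Y]$. Both are $O(\sqrt w)$. In the second term we may replace $\tilde Y$ by $Y$ and insert or remove $\cP$, at a cost $O(y\sqrt q)=O(\sqrt w)$. We have $[G,X]=\sum_{b'\ni i}(t_{b'}/U)(C_{b'}X+XC_{b'}^\dag)$ and
\begin{equation}
\cP h_{b'}C_b\cP=\delta_{bb'}\,\cP C_b^\dag C_b\cP .
\label{return}
\end{equation}
With Eq.~(\ref{CC}) it follows that
\begin{equation*}
\cP[V,[G,X]]\cP=\sum_{l}\frac{4t_{il}^2}{U}\,\cP[\Sp_i\cdot\Sp_l,X]\cP,
\end{equation*}
where $l$ runs over the neighbours of $i$. In the absence of defects, the anticommutator of $Y$ with $[\Sp_i\cdot\Sp_l,X]$ equals $\ii/8-(\ii/2)\hat S_i^x\hat S_j^x$ for $l=j$, and $(\ii/2)\hat S_j^z\hat S_l^z$ otherwise. The two-spin terms contribute $O(y^2+y\sqrt w)$ by the bound just obtained. The constant contributes $-\beta t_b^2/(4U)$. Hence, for $t_b=\lambda t$,
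\begin{equation}
\av{\Sp_i\cdot\Sp_j}=-\tfrac34\lambda^2y+O(\sqrt w+y^2).
\label{spin}
\end{equation}

The kinetic energy now follows from stationarity. The relation $\av{[K,C_b]}=0$ reads $U\av{C_b}=\sum_{b'}t_{b'}\av{[h_{b'},C_b]}$. Using $\cP C_b=0$ and Eqs.~(\ref{CC}), (\ref{return}) and (\ref{spin}), we find
\begin{align}
\av{C_b^\dag C_b}&=1+3\lambda^2y+O(\sqrt q+y^2),\nonumber\\
\av{C_b}&=\sqrt w\,\big[\lambda+3\lambda^3y+O(\sqrt q+y^2)\big].\label{pair}
\end{align}
The motion of defects is negligible. In regime (III), $\tau\av{R_b}=O(\tau q)=O(y\sqrt w)$. In regime (II), write $R_b=r+r^\dag$ with $r=Q_iR_b=[Q_i,r]$. Equation~(\ref{fd2}) gives $|\av r|\leq\beta\|[V,Q_i]\|_\rho\|r\|_\rho=O(\tau\sqrt q)$. Then $\tau\av{R_b}=O(yu\sqrt q)=o(y)$, because $u\sqrt q\leq\tau+ue^{-u/4}$. In both regimes, therefore,
\begin{equation}
\tau\av{h_b}=2\lambda y+6\lambda^3y^2+o(\Phi).
\label{hopII}
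\end{equation}

We next turn these expectation values into a lower bound on information. On the uniform lattice, we claim that a site $i$ and any set $B$ of other sites containing $k$ of its neighbours have mutual information
\begin{equation}
I(i:B)\geq k\,[\Phi-o(\Phi)].
\label{star}
\end{equation}
By monotonicity we may assume that $B$ consists of these $k\geq1$ neighbours. Let $\nu$ be the state of $i\cup B$ and $\bar\nu=P_i\nu P_i+Q_i\nu Q_i$. The product $\rho_i\otimes\rho_B$ commutes with $Q_i$, so
\begin{equation}
I(i:B)=D(\nu\|\bar\nu)+D(\bar\nu\|\rho_i\otimes\rho_B).
\label{split}
\end{equation}

For the first term let $\delta=\nu-\bar\nu$ and $\nu(x)=\bar\nu+x\delta$. The function $f(x)=D(\nu(x)\|\bar\nu)$ has $f(0)=f'(0)=0$, and $f''(x)=\sum|\delta_{aa'}|^2/M(\nu_a,\nu_{a'})$ in the eigenbasis of $\nu(x)$. Let $X$ be Hermitian and odd under conjugation by $Q_i-P_i$. Then $\Tr\,\delta X=\av X$, and the Cauchy-Schwarz inequality gives $f''(x)\geq\av X^2/(X,X)_{\nu(x)}$. The denominator is even in $x$ by the same conjugation, and concave by Lieb's theorem \cite{Lieb}. It is thus largest at $x=0$, and
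\begin{equation}
D(\nu\|\bar\nu)\geq\frac{\av X^2}{2(X,X)_{\bar\nu}}.
\label{coh}
\end{equation}
A related logarithmic lower bound on the coherence between two blocks appears in Ref.~\cite{Nasreddine}. In regime (I) we choose $X=\sum_{j\in B}h_{ij}$. Then $\av X\simeq2k\tau\varphi$ by Eq.~(\ref{hopI}), and $(X,X)_{\bar\nu}\simeq2k\varphi$ by continuity, which proves Eq.~(\ref{star}).

In regimes (II) and (III) let $C=\sum_{j\in B}C_{ij}$. Let $\Pi_{i,B}$ project on the event that $i$ and at least one site of $B$ are defects. The mixed terms of $C^\dag C$ are annihilated by $\cP$ on both sides. Hence $\av{C^\dag C}$ and $\av C/\sqrt w$ both equal $k(1+3y)+O(\sqrt q+y^2)$. Since $C=\Pi_{i,B}C$,
\begin{equation}
\av{\Pi_{i,B}}\geq\frac{|\av C|^2}{\av{C^\dag C}}\geq kw\big[1+3y-O(\sqrt q+y^2)\big].
\label{Pi}
\end{equation}
We choose $X=C+C^\dag$ in Eq.~(\ref{coh}). As $\bar\nu$ commutes with $Q_i$, we have $(X,X)_{\bar\nu}=2(C,C)_{\bar\nu}$. Concavity and homogeneity of $M$ turn Eq.~(\ref{duh}) into Roepstorff's bound \cite{Roepstorff}, $(C,C)_{\bar\nu}\leq M(\av{C^\dag C},\av{CC^\dag})$. Moreover $\av{CC^\dag}=O(w+q^2)$ by Eq.~(\ref{rare}). Using $M(a,b)\leq a/\log(a/b)$ for $a>b$, we arrive at
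\begin{equation}
D(\nu\|\bar\nu)\geq[1-o(1)]\,kw\log\frac1{w+q^2}.
\label{part1}
\end{equation}

The second term of Eq.~(\ref{split}) is at least $\av Y-\log\av{e^Y}_\otimes$ for any even Hermitian $Y$ commuting with $Q_i$. Here $\otimes$ refers to $\rho_i\otimes\rho_B$, and the bound follows by measuring $Y$ and applying Jensen's inequality. We take $Y=\ell\,\Pi_{i,B}-4yW$ with $\ell=\log(1+w/q^2)$ and $W=\sum_{j\in B}\Sp_i\cdot\Sp_j$. The two terms act on orthogonal subspaces. Our local estimates give $\av{\Pi_{i,B}}_\otimes=O(q^2)$, $\av W_\otimes=0$ and $\av{W^2}_\otimes\to3k/16$. Therefore $\log\av{e^Y}_\otimes\leq\frac32ky^2+o(y^2)+O(w)$. With Eqs.~(\ref{spin}) and (\ref{Pi}),
\begin{equation}
D(\bar\nu\|\rho_i\otimes\rho_B)\geq[1-o(1)]\,kw\ell+\tfrac32ky^2-o(\Phi).
\label{part2}
\end{equation}
The logarithms in Eqs.~(\ref{part1}) and (\ref{part2}) add up to $2\log(1/q)=\min\{u,2\log(1/w)\}+O(1)$. This proves Eq.~(\ref{star}) in both regimes.

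We now pass to extended regions. Following Refs.~\cite{Wolf,Yousefi}, we compare $\rho$ with the thermal state of the cut lattice. Let $K_A$ collect the terms of $K$ inside $A$, let $\sigma_A=e^{-\beta K_A}/Z_A$, and let $\partial A$ be the set of bonds leaving $A$. Give the bonds in $\partial$ the amplitude $\lambda t$ and integrate $d\log Z/d\lambda$. This yields two expressions for $D(\rho\|\bigotimes_A\sigma_A)$, and thus the identity
\begin{equation*}
\cI+\sum_AD(\rho_A\|\sigma_A)=\tau\sum_{b\in\partial}\Big[\av{h_b}_1-\int_0^1\!\av{h_b}_\lambda\,d\lambda\Big].
\end{equation*}
By Eqs.~(\ref{hopI}) and (\ref{hopII}), each bond contributes $\Phi+o(\Phi)$ in regimes (I) and (II), and $y+\frac92y^2+o(\Phi)$ in regime (III). We set $\gamma=0$ in (I) and (II), and in (III)
\begin{equation}
\gamma=\tfrac12(y+3y^2)-w\log(1/w).
\end{equation}
With $\Delta_A=D(\rho_A\|\sigma_A)-\gamma|\partial A|$ and $\sum_A|\partial A|=2|\partial|$, all three regimes give
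\begin{equation}
\cI+\sum_A\Delta_A=|\partial|\,[\Phi+o(\Phi)].
\label{sum}
\end{equation}
It remains to show that $\Delta_A=o(\Phi)|\partial A|$. We start with
\begin{equation}
\Delta_A\geq-o(\Phi)\,|\partial A|,
\label{slack}
\end{equation}
which needs proof only in regime (III).

For this we require the precise defect density $p=\av{Q_i}$ of the uniform lattice. The function $\psi=L^{-1}\log Z$ is convex in $U$, with derivative $-\beta p/2$. Switching on all bonds and using Eq.~(\ref{hopII}) gives $\psi=\log2+zy/2+o(y)$, since $e^{-u/2}\leq w=o(y)$. For small fixed $\theta>0$, the sequence with interaction $(1-\theta)U$ is still in regime (III). Convexity then yields
\begin{equation*}
\frac{\beta p}2\leq\frac{\psi((1-\theta)U)-\psi(U)}{\theta U}=\frac{z\beta w}{2}\Big[\frac1{1-\theta}+o(1)\Big].
\end{equation*}
As $\theta$ is arbitrary, $p\leq zw\,[1+o(1)]$.

For a site $j$ on either side of the boundary of $A$, let $k_j$ be the number of its bonds in $\partial A$. We call a site $j\notin A$ with $k_j\geq1$ marked if it is a defect and none of its neighbours outside $A$ is a defect. Subtracting from $p$ the bound (\ref{Pi}) for these $z-k_j$ neighbours, we see that $j$ is marked with probability at most $k_jw\,[1+o(1)]$.

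The set $F$ of marked sites can be measured outside $A$. Hence $\rho_A=\sum_F\pi_F\rho_A^F$, with outcome probabilities $\pi_F$ and conditional states $\rho_A^F$, and
\begin{equation}
S_A\leq\sum_F\pi_FS(\rho_A^F)+[1+o(1)]\,|\partial A|\,w\log\frac1w .
\label{mix}
\end{equation}
The last term bounds the Shannon entropy of $\pi$ by the sum of the entropies of the individual marks.

Let $A_F$ be the set of sites of $A$ adjacent to $F$. In $\rho_A^F$, trace out these sites and put one spin-up particle on each. This lowers the entropy by at most $|A_F|\log4$. It changes the tunnelling energy by $O(t|A_F|)$ and releases the energy $U/2$ for each defect in $A_F$. The Gibbs variational principle for the resulting state gives
\begin{align}
S(\rho_A^F)\leq{}&\log Z_A+\beta\Tr\,\rho_A^FK_A-\frac u2\sum_{i\in A_F}\Tr\,\rho_A^FQ_i\nonumber\\
&+O\big((1+\tau)|A_F|\big).\label{reset}
\end{align}
We average over $F$. The mean of $|A_F|$ is $O(w|\partial A|)$, and $(1+\tau)w=w+y\sqrt w=o(\Phi)$. The sum over $i$ becomes the expected number of defects in $A$ with a marked neighbour.

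If $i\in A$ and a neighbour $j\notin A$ are both defects, then either $j$ is marked or it has a second neighbouring defect. The latter event has probability $O(w^2)$ by Eq.~(\ref{rare}). By Eq.~(\ref{Pi}), the expected number is thus at least $|\partial A|\,w\,[1+3y-O(\sqrt w+y^2)]$. Since $D(\rho_A\|\sigma_A)=\log Z_A+\beta\av{K_A}-S_A$ and $uw=y$, Eqs.~(\ref{mix}) and (\ref{reset}) give $D(\rho_A\|\sigma_A)\geq|\partial A|[\gamma-o(\Phi)]$. This is Eq.~(\ref{slack}).

The opposite bound uses the fact that $\Delta_A$ does not depend on how the remainder of the lattice is divided. Consider an auxiliary division, with regions $A$, each single site adjacent to $A$ from outside, and the set $A'$ of remaining sites, if any. Its cut $\partial'$ satisfies $|\partial'|\leq z|\partial A|$, and no bond joins $A$ to $A'$. Adding the single sites $j$ to $A\cup A'$ one at a time, we have
\begin{equation*}
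\cI'=I(A:A')+\sum_jI(j:B_j),
\end{equation*}
where $B_j$ is the set present before $j$ is added. Every bond of $\partial'$ joins exactly one $j$ to its set $B_j$. Equation~(\ref{star}) therefore gives $\cI'\geq|\partial'|[\Phi-o(\Phi)]$.

By Eq.~(\ref{sum}), the quantities $\Delta$ of the auxiliary division then sum to at most $o(\Phi)|\partial'|$. Each of them obeys Eq.~(\ref{slack}), and hence $\Delta_A\leq o(\Phi)|\partial A|$. Inserting both bounds on $\Delta_A$ into Eq.~(\ref{sum}) for the original division completes the proof of Eq.~(\ref{main}).

Finally, we remove the restriction on temperature and prove Eq.~(\ref{all}). For any ordering of the sites, $L(s_0-s)$ is the sum of the mutual informations between each site and its predecessors \cite{Walsh}. Monotonicity gives $s_0-s\leq I$. Fix $\Phi_0$ such that Eq.~(\ref{main}) holds with $\epsilon=1/2$, which settles the range $\Phi\leq\Phi_0$. Since $I\leq2\log4$, we only have to exclude a sequence with $\Phi>\Phi_0$ and $s_0-s\to0$. Along such a sequence $\tau$ stays bounded away from zero, because $\Phi\leq\tau^2/2$.

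Cover the lattice by disjoint bonds. Subadditivity and Pinsker's inequality give $s_0-s\geq I(i:j)/2\geq\av{h_b}^2/16$, so $\av{h_b}\to0$. Now place a two-site trial state $\nu$ on each bond of the covering. With the two-site grand potential $\Omega(\nu)=\Tr\,\nu K_{\{i,j\}}-TS(\nu)$, the variational principle and $s\leq s_0$ imply
\begin{equation}
zt\av{h_b}\geq\Omega(\rho_i\otimes\rho_j)-\Omega(\nu).
\label{trial}
\end{equation}

Let $n_S$ be the probability of single occupation by a given spin, and $n_D$ that of double occupation. In $\rho_i\otimes\rho_j$, the two configurations with one spin-up particle and one defect of the more probable kind have the same weight $g\geq n_Sp/2$. We add an off-diagonal element of size $gx$ between them, with $0\leq x\leq1$. For the appropriate sign this lowers the energy by $2tgx$, while the entropy falls by at most $2gx^2$. Choosing $x=\min(1,\tau/2)$ in Eq.~(\ref{trial}) gives $z\av{h_b}\geq g\min(1,\tau/2)$, and therefore $n_Sp\to0$.

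Adding the variational inequalities for the interacting and the free gas at the same filling shows that $n_D\leq n^2/4$. Thus $n_S\geq n/2-n^2/4>0$, and $p\to0$. As $p\geq|1-n|$, this is a contradiction unless $n=1$.

At half filling, $s_0\geq\log2$ always, and $p\to0$ implies $s_0\to\log2$. We take for $\nu$ the equal mixture of the three triplets and the lowest two-particle singlet. Equation~(\ref{trial}) gives
\begin{equation*}
\frac{\sqrt{U^2+16t^2}-U}{8t}\leq z\av{h_b}+\frac{2(s_0-\log2)}\tau\to0 .
\end{equation*}
Hence $w\to0$, and by Eq.~(\ref{Phi}) $y$ stays bounded away from zero. Fix $y_0>0$ below this bound with $\frac32y_0^2<\min(y_0,\Phi_0)$, and let $T'\geq T$ be the temperature at which $y=y_0$. There $\Phi\to\frac32y_0^2$, so Eq.~(\ref{main}) applies, and $s_0(T')\to\log2$ by the first bound of Eq.~(\ref{rare}), whose proof holds at any temperature. Since $s$ increases with temperature,
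\begin{equation*}
s_0(T)-s(T)\geq\log2-s(T')\geq\tfrac38zy_0^2-o(1).
\end{equation*}
This contradicts $s_0-s\to0$ and proves Eq.~(\ref{all}).

In conclusion, we have obtained the exact leading coefficient of the thermal area law of the Hubbard model for arbitrary regions, including the Mott insulator at all temperatures far above the superexchange scale. For weak correlations, density measurements give the single-site mutual information through $I\simeq2(s_0-s)$, and at every temperature they give it up to a bounded factor. We have not determined numerical values of $\Phi_0$ and $\kappa_n$, nor shown them to be uniform as $n$ approaches $0$, $1$ or $2$. The factor of two thus comes without a proven error bar at the parameters of Ref.~\cite{Cocchi}. Since the plateau also appears in $s_0-s$, it could be sought with the same experimental method at stronger interactions.

\end{document}
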